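# A short proof of Mœglin's depth-zero stability theorem for odd orthogonal groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G_{\rm iso}$ and $G_{\rm an}$ be the split and non-split forms of $SO(2n+1)$ over a $p$-adic field, with $p$ large. Using character sheaves, Mœglin builds pairs of functions $\Phi=k_\chi\circ\rho\circ\iota(\phi)$ on these groups. Her main theorem [M, §5.2] determines which are stable, semi-stable or unstable. It is Theorem 1 below.

**Previous work.** The case of unipotent reduction is due to Mœglin and Waldspurger [MW]. The only proof I know of the general case is Mœglin's, which has four layers:

1. an explicit localization formula at every semisimple element [M, §4.1];
2. a commutation lemma for localization and $\rho\circ\iota$ [M, §4.2];
3. stability criteria for generalized Green functions of unitary and orthogonal groups [MW, 3.4, 3.12], which rest on the calculations of [W4];
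4. a case analysis of the resulting signs.

Waldspurger extended the third layer to endoscopy by the same method [W6]. He later treated cuspidal character sheaves on Lie algebras by induction over endoscopic groups [W8]. For Deligne–Lusztig functions, where no cuspidal sheaf occurs, see [DR, KV, BV].

**What is new.** The theorem is Mœglin's; the proof is new. It replaces all four layers, including the one imported from [MW], by two short arguments.

- In §4 we write a group element as a commuting pair $(s,Z)$ and take the Fourier transform in $Z$ alone. The orbital integral becomes a product, by Hensel's lemma. This handles all $s$ and all $\chi$ at once, and no localization is computed.
- In §5 we treat the remaining cuspidal functions by an elementary lattice-splitting lemma, using no endoscopic groups or transfer factors.

The external inputs are five general facts, stated in §3. None of them asserts that any particular function is stable. We use no lemma of [M] and no stability result of [MW] or [W8].

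**Borrowed ideas.** Writing Green functions as Fourier transforms goes back to Springer and Kazhdan, and is applied to stability in [W4, MW, DR, KV]. The test elements of §5 are of the kind introduced in [W4]. The argument "triangular and self-adjoint, hence diagonal" appears in [W8].

## 2. The theorem

### Lattices and triples

Let $F/\mathbb Q_p$ be finite, with integers $\mathfrak o$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Fix $n\ge1$. As in [M], $p$ is large; a bound depending only on $n$ suffices. Let $\operatorname{sgn}$ be the quadratic character of $\mathbb F_q^\times$ and of $\mathfrak o^\times$. The symbol $[\mathcal P]$ is $1$ if $\mathcal P$ holds and $0$ otherwise.

For a nondegenerate quadratic space $\ell$ over $\mathbb F_q$, put
$$\eta(\ell)=\operatorname{sgn}\big((-1)^{\lfloor\dim\ell/2\rfloor}\det\ell\big).$$
This is multiplicative in orthogonal sums, up to a sign depending only on the dimensions.

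A *vertex lattice* in a quadratic space $V/F$ is a lattice with $\varpi L^*\subset L\subset L^*$. It gives quadratic spaces $\ell'=L/\varpi L^*$ and $\ell''=L^*/L$. Their Witt classes are independent of $L$ and, together with $\dim V$, determine $V$. Put $\eta'(V)=\eta(\ell')$ and $\eta''(V)=\eta(\ell'')$. The product $\eta'\eta''$ depends only on $\dim V$ and $\det V$. The spaces defining $G_{\rm iso}$ and $G_{\rm an}$ have determinant $(-1)^n$, and $\eta''=1$ and $-1$ respectively.

A *triple* $(V,s,Z)$, over $F$ or $\mathbb F_q$, consists of a quadratic space, an element $s\in O(V)$ of finite order prime to $p$, and $Z\in\mathfrak{so}(V)$ commuting with $s$. Functions of triples are always invariant under isomorphism.

An element of a finite orthogonal group is uniquely of the form $s(1+Z/2)(1-Z/2)^{-1}$ for a triple with $Z$ nilpotent. So class functions are functions of triples supported on nilpotent $Z$. Compact $p$-adic elements have the same description, with $Z$ topologically nilpotent.

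### Functions on finite groups

Suppose $Z\in\mathfrak{so}(\ell)$ is nilpotent with Jordan blocks of sizes $2r-1,\dots,3,1$. Write $\ell=\ell_1\perp\dots\perp\ell_r$ as a sum of Jordan blocks in that order, and put
$$c_r(\ell,Z)=\eta(\ell_2)\eta(\ell_4)\cdots.$$
For all other $Z$, put $c_r=0$. This is Lusztig's cuspidal function.

The *basic function* with parameters $(r_\pm,\nu_\pm)$ vanishes unless $s^2=1$, and then equals
$$\prod_{\epsilon=\pm}c_{r_\epsilon}(\ell_\epsilon,Z)\,\eta(\ell_\epsilon)^{\nu_\epsilon},\qquad \ell_\epsilon=\ker(s-\epsilon).$$

Let $E_d$ be $\mathbb F_{q^{2d}}$ with the form $\operatorname{Tr}(x\bar y)$, where $\bar y=y^{q^d}$. It has $\eta(E_d)=-1$. Let $T_d=\{x:x\bar x=1\}$.

Take a basic function $c$ and a finite family $(d_j,\theta_j)_{j\in A}$, where $\theta_j$ is a character of $T_{d_j}$. Let $R_Ac$ be the Lusztig induction of $\theta\otimes c$, with $\theta=\bigotimes\theta_j$, from
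$$M=\prod_{j\in A}T_{d_j}\times O(\ell_0)\quad\text{to}\quad O(\ell),\qquad \ell=\Big(\bigoplus_{j\in A}E_{d_j}\Big)\perp\ell_0 .$$
It is zero on spaces $\ell$ having no such decomposition.

### Mœglin's functions

A *cuspidal datum* consists of odd integers $I_\pm>0$, even integers $P_\pm\ge0$, and signs $\zeta_\pm$. Let $\epsilon_I$ and $\epsilon_P$ index the larger $I$ and the larger $P$; take them equal if there is a tie. Put $\delta=(-1)^{1+(I_++I_-)/2}$ and
$$a_{\pm\delta}=\tfrac12|I_+\pm I_-|,\qquad b_{\pm\delta}=\tfrac12|\zeta_+P_+\pm\zeta_-P_-|.\tag{1}$$
The datum gives basic functions $c'$ and $c''$ with parameters $(a_\pm,\nu'_\pm)$ and $(b_\pm,\nu''_\pm)$, where
$$\begin{aligned}\nu'_+&=\tfrac12(I_{\epsilon_I}-1),&\nu'_-&=\nu'_++[\epsilon_I=-],\\ \nu''_+&=\tfrac12(I_{\epsilon_P}-1)+[\zeta_{\epsilon_P}=-],&\nu''_-&=\nu''_++[\epsilon_P=-].\end{aligned}\tag{2}$$
These exponents transcribe the factors $\chi'_{cusp}$ and $\chi''_{cusp}$ of [M, §4.1].

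The tame parameter $\chi$ gives finitely many Frobenius orbits $u$ of roots of unity, each stable under inversion. Put $d_{\pm1}=1$; otherwise let $2d_u$ be the size of $u$. Fix integers $N'_u,N''_u\ge0$ with
$$2n+1=\sum_\epsilon(a_\epsilon^2+b_\epsilon^2)+2\sum_ud_u(N'_u+N''_u).$$
Let $W=\prod_uW_u(N'_u)\times W_u(N''_u)$. The factors are hyperoctahedral groups for $u=\pm1$ and symmetric groups otherwise.

An element of $W$ is *elliptic* if its cycles are negative in the hyperoctahedral factors and of odd length in the symmetric factors. A cycle $j$ of length $m$ in a factor $W_u$ then determines $d_j=md_u$ and the character $\theta_j$ of $T_{d_j}$ dual to $u$.

For elliptic $w$, let $p_w$ be the indicator function of its class times the order of its centralizer. Identify $p_w$ with the monomial $\prod x'_j\prod x''_j$ over the cycles in the primed and double-primed factors. The variables depend only on $(u,m)$. The map $k_\chi$ is
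$$\prod_{j\in A'}x'_j\prod_{j\in A''}x''_j\longmapsto R_{A'}c'\otimes R_{A''}c''.$$

The map $\rho\circ\iota$ restricts to four factors, inserts a sign for each cycle in the last factor, exchanges the middle two, and induces [M, §3.4]. On monomials, induction is multiplication and restriction is $x\mapsto x\otimes1+1\otimes x$. So $\rho\circ\iota$ is the invertible substitution
$$x'_j\mapsto x'_j+x''_j,\qquad x''_j\mapsto x'_j-x''_j.\tag{3}$$
Thus $k_\chi\rho\iota(p_w)$ is
$$f=\sum_{A=A'\sqcup A''}\Big(\prod_{j\in A''}\kappa_j\Big)\,R_{A'}c'\otimes R_{A''}c''.\tag{4}$$
Here $A$ is the set of cycles of $w$, and $\kappa_j$ is $1$ on primed cycles and $-1$ on the others.

Finally, the stabilizer $K_L\subset SO(V)$ of a vertex lattice maps onto $SO(\ell')\times O(\ell'')$ by $g\mapsto\det(g')\cdot(g',g'')$, where $g',g''$ are the reductions of $g$. Inflate $k_\chi\rho\iota(\phi)$ to $K_L$, divide by $\operatorname{vol}K_L$, and sum over the orbits of vertex lattices. This gives $\Phi=(\Phi_{\rm iso},\Phi_{\rm an})$.

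We shall see that the non-elliptic orbital integrals of $\Phi$ vanish. For strongly regular elliptic $g$, put $\mathcal O(g)=\int\Phi(x^{-1}gx)\,dx$. The stable class of $g$ meets the two groups in equally many conjugacy classes. So the definitions of [M, §5.1] become the following:

- $\Phi$ is *stable* if $\mathcal O$ is constant on each stable class, across both groups.
- $\Phi$ is *semi-stable* if $\eta''\mathcal O$ has that property.
- $\Phi$ is *unstable* if $\mathcal O$ sums to zero on each stable class in each group.

**Theorem 1 (Mœglin).** *Let $\phi\neq0$ be a class function on $W$ with elliptic support.*

1. *$\Phi$ is stable if and only if $|I_\epsilon-P_\epsilon|=1$ for both $\epsilon$, $\zeta_\epsilon=+$ whenever $P_\epsilon\ne0$, and all $N''_u=0$.*
2. *$\Phi$ is semi-stable if and only if $|I_\epsilon-P_\epsilon|=1$ for both $\epsilon$, $\zeta_\epsilon=-$ whenever $P_\epsilon\ne0$, and all $N'_u=0$.*
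3. *$\Phi$ is unstable if and only if neither set of conditions holds.*

**Conventions.** The statement makes explicit several points left implicit in [M].

- Ellipticity is used at the start of her proof and cannot be dropped. For $n=1$, $N'_1=1$ and $w=1$, we would have $\Phi_{\rm an}=0$, while $\Phi_{\rm iso}$ has positive elliptic orbital integrals near $1$.
- When $P_\epsilon=0$, the sign $\zeta_\epsilon$ is only a convention and must impose no condition. Her conditions $n'[\pm1]=0$ and $n''[\pm1]=0$ refer to $N'$ and $N''$. Both readings agree with her Remark in §5.1.
- Her $\rho\circ\iota$ and $k_\chi$ carry compensating twists by $\zeta_\epsilon$ [M, §§3.4, 4.2]. I have omitted these, along with her character $\tilde\chi$ and overall constants, which only rescale each $p_w$.
- The volume factor is the one in [W6, 1.1].

Theorem 2 below allows arbitrary $\nu'_\pm$, $\nu''_\pm$ and $\kappa_j$, so it also covers any other normalization of these signs.

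## 3. Framework and standard facts

### Stable classes

A triple over $F$ is *elliptic* if $F[s,Z]$ is a product of fields of total degree $\dim V$, each preserved by the adjoint involution, and the involution is nontrivial on every factor except possibly one copy of $F$. Strongly regular elliptic elements of $SO(2n+1)$, and their negatives, give elliptic triples.

The *stable class* of an elliptic triple is obtained by multiplying the form, independently on each nontrivial factor, by $1$ or by a non-norm from the fixed field. This preserves determinants and agrees with the usual notion. If a triple is an orthogonal sum, its stable class is the product of those of the summands.

Let $S$ denote averaging over stable classes. Call a function $J$ on elliptic triples *stable* if $SJ=J$, and *null* if $SJ=0$.

For a function $f$ of two triples over $\mathbb F_q$, and an elliptic triple over $F$, define
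$$J_f(V,s,Z)=\sum_Lf\big((\ell',s',Z'),(\ell'',s'',Z'')\big).$$
The sum is over the finitely many vertex lattices preserved by $s$ and $Z$.

On the support of $f=k_\chi\rho\iota(\phi)$, the two determinants are $1$ and $(-1)^{b_-}$. Hence
$$\mathcal O(g)=J_f\big((-1)^{b_-}g\big).\tag{5}$$

**Theorem 2.** *Let $c',c''$ be basic functions with any parameters $(a_\pm,\nu'_\pm)$, $(b_\pm,\nu''_\pm)$. Let $f$ be given by (4), in total dimension $2n+1$, with any characters $\theta_j$ and signs $\kappa_j$. Then $J_f$ is stable if the following hold, and null otherwise:*

- *all $\kappa_j=1$;*
- *$|a_\epsilon-b_\epsilon|\le1$ for both $\epsilon$;*
- *$\nu'_\epsilon+\nu''_\epsilon$ is even whenever $a_\epsilon b_\epsilon\neq0$.*

### Fourier transform and cuspidality

Fix an additive character $\psi$ of $F$ of conductor $\varpi\mathfrak o$; it induces one of $\mathbb F_q$. Given $(V,s)$ over either field, let $H$ be the connected centralizer of $s$ and $\mathfrak h$ its Lie algebra. Define $\mathcal F$ to be the unitary Fourier transform on $\mathfrak h$ with kernel $\psi(\operatorname{tr}XY)$, **multiplied by $(-1)^{\operatorname{rk}H}$**, where $\operatorname{rk}$ is the split rank. It acts on functions of triples through the variable $Z$.

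A function of finite triples is *cuspidal* if
$$\sum_{X\in\mathfrak n}f(\ell,s,Z+X)=0$$
whenever $s$ and $Z$ preserve a nonzero isotropic subspace. Here $\mathfrak n$ is the $s$-fixed part of the nilradical of the stabilizer of that subspace. For a function of two triples, we require this in each argument. Cuspidality is preserved by truncation to nilpotent $Z$. It is preserved by $\mathcal F$ because the orthogonal of a parabolic subalgebra is its nilradical.

For an $s$-stable vertex lattice $L$, let $f_L$ be the inflation of $f$ to $\mathfrak h_L=\{Z\in\mathfrak h:ZL\subset L\}$, extended by zero. Then $J_f(V,s,\cdot)$ is the orbital integral of $\sum_Lf_L/\operatorname{vol}(\operatorname{Stab}_{H(F)}L)$, where the sum is over $H(F)$-orbits.

The kernel of reduction on $\mathfrak h_L$ is the dual lattice of $\mathfrak h_L$. Also, $H$ and its reductive quotients have the same split rank. Hence $\mathcal F(f_L)=(\mathcal Ff)_L$.

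If $f$ is cuspidal, parabolic descent shows that the non-elliptic orbital integrals of $f_L$ vanish. Grouping lattices into $H(F)$-orbits gives the same conclusion for the corresponding function on the group.

### The five facts

**(A) Lusztig induction** [L2, Theorem 8.5], [L4], [DM], [W5], [Le, §§3.2, 6.2]. For nilpotent $Z$, the character formula reads
$$R_Ac(\ell,s,Z)=\sum_tR_{M_t}^{C}\big((\theta\otimes c)(t,\cdot)\big)(Z).\tag{6}$$
Here $t$ runs over the $M$-classes that are $O(\ell)$-conjugate to $s$. The group $M_t$ is the centralizer of $t$ in $M$, and $C$ is the centralizer of $s$, identified with that of $t$.

The operator $R=R_{M_t}^C$ is Lusztig induction on Lie algebras. For disconnected groups, one sums the conjugates of the connected induction over $C/C^0$ and divides by $[M_t:M_t^0]$. It has three properties.

- The restriction of $R\varphi$ to nilpotent elements depends only on that of $\varphi$.
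- Suppose $Y$ is semisimple with centralizer $M_t$ in $C$, and $\varphi$ is supported on elements with semisimple part $Y$. Then $R\varphi$ is the extension of $\varphi$ by $C$-conjugation and by zero.
- $\mathcal FR=R\mathcal F$, with the rank signs included as above. We need this only for products of unitary and orthogonal groups.

Also, $k_\chi$ is injective, by linear independence of the characteristic functions of character sheaves.

**(B) Finite cuspidal functions** [L1, §13], [L3]. Consider the $SO(\ell)$-invariant functions $\varphi$ on $\mathfrak{so}(\ell)$ such that $\varphi$ and $\mathcal F\varphi$ both have nilpotent support. They form the line $\mathbb Cc_r$ if $\dim\ell=r^2$, and the zero space otherwise. They are cuspidal.

**(C) Fourier transform and inner forms** [W2, W3, KP]. For a connected reductive group $H/F$, let $I_{\rm cusp}(\mathfrak h)$ be the space of orbital integrals of test functions whose regular non-elliptic orbital integrals vanish. It is the direct sum of two $\mathcal F$-invariant subspaces: the functions constant on stable classes, and those summing to zero on stable classes. Matching of stable classes identifies the first summands for all inner forms of $H$, compatibly with $\mathcal F$.

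Let $\mathcal I$ be the space of functions on elliptic triples that lie in $I_{\rm cusp}(\mathfrak h)$ for each $(V,s)$. A stable class is equally distributed among the pure inner forms of $H$. Passing to the full centralizer only identifies classes under outer automorphisms, which commute with $\mathcal F$. Therefore
$$S\mathcal I\subset\mathcal I,\qquad S\mathcal F=\mathcal FS\ \text{ on }\mathcal I,\qquad \mathcal FJ_f=J_{\mathcal Ff}\ \text{ for cuspidal }f.\tag{7}$$

**(D) Uncertainty principle** [W7, first Proposition of the Introduction]. Consider the $J\in I_{\rm cusp}(\mathfrak h)$ such that $J$ and $\mathcal FJ$ both have topologically nilpotent support. They are spanned by the orbital integrals of inflations, from vertices of the building, of invariant functions $\varphi$ such that $\varphi$ and $\mathcal F\varphi$ have nilpotent support.

**(E) Elliptic orthogonality** ([W1]; see also [W7]). Suppose $H$ has anisotropic centre. The elliptic inner product is
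$$\langle J,J_1\rangle=\sum_{T}\frac1{|W(T)|\operatorname{vol}T(F)}\int_{\mathfrak t}|D_H|\,J\,\overline{J_1},$$
where $T$ runs over the classes of elliptic maximal tori and $D_H$ is the Weyl discriminant. For cuspidal $f$, the orbital integrals of inflations $f_L$ from non-conjugate lattices are orthogonal, and are nonzero when $f_L\ne0$. This is a special case of the local trace formula.

Stable conjugacy preserves the measure in this inner product, so $S$ is self-adjoint.

## 4. Removing the tori

**Proposition 3.** *Let $f$ be as in Theorem 2, and put $c=c'\otimes c''$. Then $f$ is cuspidal. If $J_c$ is stable and all $\kappa_j=1$, then $J_f$ is stable. If $J_c$ is null or some $\kappa_j=-1$, then $J_f$ is null.*

*Proof.* Since $q$ is large, we can choose generators $y_j$ of the extensions $\mathbb F_{q^{2d_j}}/\mathbb F_q$ with $\bar y_j=-y_j$ and with distinct minimal polynomials $m_j$.

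Let $A'\subset A$, and let $\gamma$ be a cuspidal function supported on nilpotent $Z$. We define a function $\Psi_{A'}\gamma$ of finite triples. It vanishes unless the characteristic polynomial of $Z$ is a power of $x$ times $\prod_{j\in A'}m_j(x)$. In that case take the primary decomposition $\ell=\big(\bigoplus_{j\in A'}\ell_j\big)\perp\ell_0$. Through $Z\mapsto y_j$, the space $\ell_j$ is a hermitian line over $\mathbb F_{q^{2d_j}}$, and $s$ acts on it by a scalar $s_j\in T_{d_j}$. Put
$$\Psi_{A'}\gamma(\ell,s,Z)=\gamma(\ell_0,s_0,Z_0)\prod_{j\in A'}\theta_j(s_j).$$

*Step 1: $\Psi_{A'}\gamma$ is cuspidal.* The characteristic polynomial is constant on $Z+\mathfrak n$, so we may assume it has the required form. A $Z$-stable isotropic subspace lies in $\ell_0$, since each $\ell_j$ is irreducible and nondegenerate.

Let $\mathfrak n_0=\mathfrak n\cap\mathfrak{so}(\ell_0)$, and let $U_0\subset U$ be the corresponding unipotent groups. As $\operatorname{ad}Z$ is invertible on $\mathfrak n/\mathfrak n_0$, conjugation gives a bijection $U\times^{U_0}(Z+\mathfrak n_0)\to Z+\mathfrak n$. The sum over $Z+\mathfrak n$ is therefore a multiple of the sum of $\gamma$ over $Z_0+\mathfrak n_0$, which is zero.

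*Step 2: for nilpotent $Z$,*
$$R_{A'}c'=q^{\frac12\sum_{A'}d_j}\;\mathcal F\,\Psi_{A'}(\mathcal F^{-1}c').\tag{8}$$
By (B), $\mathcal F^{-1}c'$ is cuspidal with nilpotent support, so the right side is defined.

Fix $(\ell,s)$ and let $Y=((y_j),0)\in\operatorname{Lie}M$. Its centralizer in $O(\ell)$ is $M$. By Witt's theorem, every semisimple element with the same characteristic polynomial is conjugate to $Y$. The $C$-orbits of such elements commuting with $s$ correspond bijectively to the classes $t$ in (6), since both classify the same $O(\ell)$-orbits of commuting pairs.

Split the support of $\Psi_{A'}$ according to the orbit of the semisimple part of $Z$. The second property in (A) gives
$$\Psi_{A'}(\mathcal F^{-1}c')(\ell,s,\cdot)=\sum_tR^C_{M_t}\Big(\theta(t)\,1_{\{Y\}}\otimes(\mathcal F^{-1}c')(t_0,\cdot)\Big),$$
where $t_0$ is the $O(\ell_0)$-component of $t$.

Now apply $\mathcal FR=R\mathcal F$. The torus $\prod T_{d_j}$ has split rank zero, so $\mathcal F1_{\{Y\}}$ takes the value $q^{-\frac12\sum d_j}$ at $0$. Restricting to nilpotent elements and comparing with (6) proves (8). The same argument applies to $c''$.

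Put
$$\Psi=\sum_{A=A'\sqcup A''}\Big(\prod_{j\in A''}\kappa_j\Big)\,\Psi_{A'}(\mathcal F^{-1}c')\otimes\Psi_{A''}(\mathcal F^{-1}c'').$$
By (8), $f$ is a constant multiple of the truncation of $\mathcal F\Psi$ to nilpotent elements. So $f$ is cuspidal, and
$$J_f=q^{\frac12\sum_Ad_j}\;1_{\rm tn}\cdot\mathcal FJ_\Psi,\tag{9}$$
where $1_{\rm tn}$ is the indicator that $Z$ is topologically nilpotent. Both $\mathcal F$ and multiplication by $1_{\rm tn}$ commute with $S$. It therefore suffices to treat $J_\Psi$.

*Step 3: $J_\Psi$ is a product.* It vanishes on a stable class unless the characteristic polynomial of $Z$ is integral and reduces to a power of $x$ times $\prod_Am_j$. In that case Hensel's lemma gives idempotents in $\mathfrak o[Z]$ that split $V=\big(\bigoplus_AV_j\big)\perp V_0$, and hence split every $Z$-stable lattice.

Each $V_j$ is a hermitian line over an unramified extension, and $Z$ generates the ring of integers of that extension. So $V_j$ has exactly one $Z$-stable vertex lattice. This lattice contributes only to $\ell'$ or only to $\ell''$; put $\sigma_j=0$ or $1$ accordingly. Then
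$$J_\Psi(V,s,Z)=(\mathcal F^{-1}J_c)(V_0,s_0,Z_0)\prod_{j\in A}\theta_j(s_j)\,\kappa_j^{\sigma_j}.$$

On a stable class the residual scalars $s_j$ are fixed. The $\sigma_j$ run independently through $\{0,1\}$, because $\varpi$ is a non-norm. Independently of these, $(V_0,s_0,Z_0)$ runs through its own stable class. By (7), $\mathcal F^{-1}J_c$ is stable or null when $J_c$ is. Both assertions follow. ∎

## 5. The cuspidal functions

In this section $s=1$, and $J_{a,b}=J_{c_a\otimes c_b}$.

**Proposition 4.** *If $|a-b|\ge2$, then $J_{a,b}$ and $\eta''J_{a,b}$ are null. If $|a-b|\le1$, then $J_{a,b}$ is stable, and $\eta''J_{a,b}$ is null provided $ab\ne0$.*

In dimension at most $1$, stable classes are points. So assume $N=a^2+b^2\ge2$.

Say that a $Z$-stable vertex lattice has *type* $(a,b)$ if its reduction lies in the support of $c_a\otimes c_b$. Multiplying the form by $\varpi$ and replacing $L$ by $L^*$ exchanges $\ell'$ and $\ell''$. We use this symmetry to pass between $(a,b)$ and $(b,a)$.

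### Splitting lattices

For even $e\ge2$ and units $\lambda,t$, define a *piece* of degree $e$ by
$$B=F[Z]/(Z^e-\lambda\varpi),\qquad\langle x,y\rangle=t\cdot(\text{constant coefficient of }x\bar y),\qquad \bar Z=-Z.$$
The Gram matrix in the basis $(Z^i)$ gives
$$\eta'(B)=\operatorname{sgn}t,\qquad\eta''(B)=\operatorname{sgn}\big((-1)^{e/2}\lambda t\big).\tag{10}$$
The other member of its stable class is obtained by multiplying $t$ by a nonsquare unit.

The $Z$-stable lattices of $B$ are the $Z^i\mathfrak o[Z]$, with duals $Z^{1-e-i}\mathfrak o[Z]$. So for each decomposition $e=\alpha+\beta$ into odd positive integers, exactly one of them is a vertex lattice with $(\dim\ell',\dim\ell'')=(\alpha,\beta)$. Both residual spaces are single Jordan blocks.

**Lemma 5.** *Let $L\subset V$ be a $Z$-stable vertex lattice with $Z^\alpha\ell'=0$ and $Z^\beta\ell''=0$, where $\alpha,\beta$ are odd and positive. Put $e=\alpha+\beta$ and $Q=Z^e/\varpi$.*

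1. *Every eigenvalue of $Z$ has valuation at least $1/e$.*
2. *Suppose $V=B\perp V_0$, where $B$ is a piece of degree $e$ and $Q-\lambda$ has unit eigenvalues on $V_0$. Then $L=(L\cap B)\perp(L\cap V_0)$, and $L\cap B$ is the lattice with residual dimensions $(\alpha,\beta)$.*

*Proof.* We have $Z^\alpha L\subset\varpi L^*$ and $Z^\beta L^*\subset L$. Thus $QL\subset L$, which proves the first claim.

Let $P$ be the characteristic polynomial of $Q$ on $V_0$. The projector onto $B$ is $P(Q)/P(\lambda)\in\mathfrak o[Q]$, so $L$ splits. The two residual Jordan blocks of $L\cap B$ have sizes at most $\alpha$ and $\beta$, and total size $e$. ∎

For lattices of type $(d,0)$ with $d\ge2$, we apply the lemma to a neighbour. Put $e=2d-2$. On $L/\varpi L$, the operator $Z^e$ has rank one, and its image is the isotropic line orthogonal to its kernel. So
$$\Lambda=\{v\in L:Z^ev\in\varpi L\}\tag{11}$$
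is a $Z$-stable vertex lattice. Its space $\ell'$ is $\ker Z^e/\operatorname{im}Z^e$, with Jordan blocks $e-1,e-1,2d-5,\dots,1$. Its space $\ell''$ is a plane, on which $Z$ is a nilpotent element of $\mathfrak{so}_2$ and hence zero. Thus Lemma 5 applies to $\Lambda$ with $(\alpha,\beta)=(e-1,1)$.

When $ab\ne0$, the lemma applies directly with $(\alpha,\beta)=(2a-1,2b-1)$. In all cases,
$$J_{a,b}(V,Z)\neq0\ \Longrightarrow\ \text{all eigenvalues of }Z\text{ have valuation}\ \ge\frac1{2(a+b)-2}.\tag{12}$$

### Test elements

Let $a\ge b$, $m=a+b$ and $d=a-b$. For fixed $N$, the integer $m$ determines $(a,b)$. Let $\mathcal T_m$ be the set of pairs $(V,Z)$ that are orthogonal sums of:

- one *single* piece of each of the $b$ degrees $2m-2,\,2m-6,\dots,2d+2$;
- one *couple* $D=B_1\perp B_2$ of pieces, with $\lambda_1\not\equiv\lambda_2\pmod\varpi$, for each positive degree $2d-2,\,2d-6,\dots$;
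- a line with $Z=0$, if $d$ is odd.

This is a union of elliptic stable classes in dimension $N$. Every member has an eigenvalue of valuation $1/(2m-2)$.

**Lemma 6.** *On $\mathcal T_m$,*
$$J_{a,b}=C\prod_D\operatorname{sgn}(\lambda_1-\lambda_2)\,\eta''(B_1),\qquad J_{b,a}=C'\prod_D\operatorname{sgn}(\lambda_1-\lambda_2)\,\eta'(B_1).$$
*The factors $C,C'$ depend only on the parameters $\lambda$ of the single pieces and on the isometry classes of the quadratic spaces underlying the couples and the line. Moreover, $C\neq0$ if every couple has $\eta''(D)=1$ and the line, if present, contains a self-dual lattice.*

*Proof.* By symmetry it suffices to treat $J_{a,b}$. We list the lattices of type $(a,b)$, removing summands in decreasing order of degree. The hypothesis of Lemma 5(2) will hold because $Z^e/\varpi$ is topologically nilpotent on pieces of degree less than $e$ and on the line.

If $b\ge1$, Lemma 5 splits off a uniquely determined lattice in the first single piece. It leaves an arbitrary lattice of type $(a-1,b-1)$ in the complement. Repeating this, we reach type $(d,0)$. The $i$-th single piece contributes $1$ to $c_a\otimes c_b$ if $i$ is odd, and $\eta'\eta''$ if $i$ is even. By (10), this depends only on its $\lambda$.

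Now let $L$ have type $(d,0)$ with $d\ge2$, and let $D$ be the couple of degree $e=2d-2$. Apply Lemma 5 twice to the lattice (11). It gives
$$\Lambda=\Lambda_1\perp\Lambda_2\perp L_0,$$
where $\Lambda_i\subset B_i$ is the unique lattice with residual dimensions $(e-1,1)$, and $L_0$ has type $(d-2,0)$. Hence $L=L_D\perp L_0$, with $L_D$ self-dual and containing $\Lambda_1\perp\Lambda_2$.

Such lattices $L_D$ correspond to isotropic lines in the plane $\Lambda_1^*/\Lambda_1\perp\Lambda_2^*/\Lambda_2$. There are two if $\eta''(D)=1$, and none otherwise.

Conversely, take either one, and write $L_D=\Lambda_1+\Lambda_2+\mathfrak ov$ with $v=v_1+v_2$ and $v_i\in\Lambda_i^*$. Then $Zv\in\Lambda_1+\Lambda_2$, so $L_D$ is $Z$-stable and $Z^{e+1}L_D\subset\varpi L_D$. Isotropy gives
$$\langle v,Z^ev\rangle\equiv(\lambda_1-\lambda_2)\,\varpi\langle v_1,v_1\rangle\not\equiv0\pmod\varpi.$$
So $v$ generates a nondegenerate Jordan block of size $e+1$ in $L_D/\varpi L_D$, with
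$$\eta=\operatorname{sgn}\big((-1)^{e/2}(\lambda_1-\lambda_2)\big)\,\eta''(B_1).$$
Its orthogonal complement is one Jordan block of size $e-1$, because $\ker Z^e/\operatorname{im}Z^e$ is the space $\ell'$ of $\Lambda_1\perp\Lambda_2$. Thus $L_D\perp L_0$ has type $(d,0)$.

Exactly one of these two consecutive blocks enters $c_a$, and the product of their $\eta$'s is $\operatorname{sgn}(-1)\eta'(D)$. So both choices of $L_D$ contribute the same value, which has the stated form.

Continue with $L_0$. At the end, the line contributes $0$ if it has no self-dual lattice, and a sign determined by its isometry class otherwise. ∎

### Proof of Proposition 4

Let $\mathcal C_m$ be spanned by the restrictions of $J_{a,b}$ and $J_{b,a}$ to the individual spaces $V$ of dimension $N$. It contains $J_{a,b}$, $J_{b,a}$ and their products with $\eta''$. Let $\xi$ be a nonsquare unit.

*(i) The proposition holds on $\mathcal T_m$.* If $d\ge2$, multiply both parameters $t$ of one couple by $\xi$. This is an involution of each stable class. It preserves the isometry class of the couple, hence that of $V$. By Lemma 6 it negates $J_{a,b}$ and $J_{b,a}$. So $S\mathcal C_m$ vanishes on $\mathcal T_m$.

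If $d\le1$, there are no couples, and Lemma 6 shows that both functions are constant on stable classes in $\mathcal T_m$. Here $b\ge1$, and multiplying the parameter $t$ of one single piece by $\xi$ negates $\eta''$.

*(ii) Restriction to $\mathcal T_m$ is injective on $\mathcal C_m$.* Fix $V$, and suppose a linear combination of $J_{a,b}$ and $J_{b,a}$ vanishes on the test elements in $V$. We first reduce to a single term.

If $d=0$, the two functions coincide. If $d=1$, the parity of $\dim\ell''$ forces one of them to vanish identically on $V$. If $d\ge2$, multiply both parameters $\lambda$ of one couple by $\xi$. By (10) and Lemma 6, this preserves $V$ and $J_{a,b}$ and negates $J_{b,a}$. So the two terms vanish separately.

By symmetry, it remains to find a test element in $V$ with $J_{a,b}\ne0$, assuming $J_{a,b}$ is not identically zero on $V$. Start with any test element satisfying the last condition of Lemma 6. Its space and $V$ both have $\dim\ell''\equiv b\pmod2$, so we need only match $\eta'$ and $\eta''$.

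If $b\ge1$, adjust $t$ and $\lambda$ in one single piece. If $b=0$, both spaces have $\eta''=1$. We can then change $\eta'$ by multiplying $t$ and $\lambda$ in one piece by nonsquares, keeping $\lambda_1\not\equiv\lambda_2$.

*(iii) $S$ preserves each $\mathcal C_m$.* Put $\mathcal C=\sum_m\mathcal C_m$. By (B) and (D), this is the space of all $J\in\mathcal I$, in dimension $N$ and with $s=1$, such that $J$ and $\mathcal FJ$ have topologically nilpotent support. By (7), $S$ preserves $\mathcal C$.

By (12), $\mathcal C_m$ vanishes on $\mathcal T_{m_1}$ for $m_1>m$. Together with (ii), this shows that $\sum_{m\le m_0}\mathcal C_m$ is exactly the subspace of $\mathcal C$ vanishing on all $\mathcal T_{m_1}$ with $m_1>m_0$. So $S$ preserves this filtration. By (E), the $\mathcal C_m$ are mutually orthogonal and $S$ is self-adjoint. Hence $S$ preserves each $\mathcal C_m$.

By (iii), each claimed identity $SJ=J$ or $SJ=0$ is an identity in $\mathcal C_m$. It holds on $\mathcal T_m$ by (i), and therefore everywhere by (ii). ∎

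## 6. Proofs of the theorems

**Proof of Theorem 2.** The function $J_c$ vanishes unless $s^2=1$. In that case every $s$-stable lattice splits along $V=V_+\perp V_-$, so
$$J_c(V,s,Z)=\prod_\epsilon\eta'(V_\epsilon)^{\nu'_\epsilon}\,\eta''(V_\epsilon)^{\nu''_\epsilon}\,J_{a_\epsilon,b_\epsilon}(V_\epsilon,Z).$$
The stable class is a product, and $\eta'\eta''$ is constant on each factor. By Proposition 4, $J_c$ is stable if the last two conditions of the theorem hold, and null otherwise. Now apply Proposition 3. ∎

**Proof of Theorem 1.** Let $f=k_\chi\rho\iota(\phi)$. It is cuspidal by Proposition 3, so the non-elliptic orbital integrals of $\Phi$ vanish. It is nonzero because (3) is invertible and $k_\chi$ is injective. Hence $J_f\ne0$ on the two spaces under consideration, by (E).

By (5), $\Phi$ is stable exactly when $J_f$ is stable there, and semi-stable exactly when $\eta''J_f$ is. It is unstable exactly when both functions are null.

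Since $\eta(E_d)=-1$, multiplying (4) by $\eta(\ell'')$ negates every $\kappa_j$ and adds $1$ to both $\nu''_\epsilon$, up to an overall sign. So Theorem 2 applies to both $J_f$ and $\eta''J_f$.

Its conditions are the same for every elliptic $w\in W$. Indeed, all $\kappa_j=1$ exactly when all $N''_u=0$, and all $\kappa_j=-1$ exactly when all $N'_u=0$. So each of the two functions is stable or null as Theorem 2 prescribes. Being nonzero, it cannot be both.

It remains to translate the other two conditions using (1) and (2). Write $\nu_\epsilon=\nu'_\epsilon+\nu''_\epsilon$.

If $\zeta_+\zeta_-P_+P_-<0$, then
$$(a_\delta-b_\delta)-(a_{-\delta}-b_{-\delta})=I_{\min}+P_{\min}\ge3,$$
so both functions are null. Otherwise,
$$2(a_{\pm\delta}-b_{\pm\delta})=(I_{\max}-P_{\max})\pm(I_{\min}-P_{\min}).$$
Both brackets are odd. So $|a_\epsilon-b_\epsilon|\le1$ holds for both $\epsilon$ exactly when both brackets are $\pm1$. If this fails, both functions are null. If it holds, there are two cases.

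- Suppose $\epsilon_I\ne\epsilon_P$. There are no ties, so all $a_\epsilon,b_\epsilon$ are positive. By (2), $\nu_+$ and $\nu_-$ have opposite parity. Both functions are null.
- Suppose $\epsilon_I=\epsilon_P$. Then $|I_\epsilon-P_\epsilon|=1$ for both $\epsilon$, and $\nu_+\equiv\nu_-\equiv[\zeta_{\epsilon_P}=-]\pmod 2$. The parity condition is empty if $P_+=P_-=0$. Otherwise $a_\delta b_\delta\neq0$. The condition then requires the common sign $\zeta_\epsilon$ of the nonzero $P_\epsilon$ to be $+$ for $J_f$, and $-$ for $\eta''J_f$.

Conversely, suppose $|I_\epsilon-P_\epsilon|=1$ for both $\epsilon$. Then $I_\epsilon>I_{-\epsilon}$ implies $P_\epsilon\ge P_{-\epsilon}$, so $\epsilon_I=\epsilon_P$ and both brackets are $\pm1$. This gives exactly the three cases of Theorem 1. ∎
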